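\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\def\Bg{\bar g}
\def\di{\partial}
\def\half{\tfrac12}

\begin{document}

\centerline{\bf FINITE-RANGE GRAVITY WITH STRONGLY HYPERBOLIC EQUATIONS:}
\centerline{\bf ALL THE MASS TERMS AND THEIR NON-LINEAR PROPERTIES}
\medskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the field formulation of general relativity the graviton becomes massive when a term without derivatives is added to the Lagrangian. The linear theory fixes only the quadratic part of this term. We consider all its analytic Lorentz invariant completions, apart from the Fierz--Pauli case, and find every one whose exact equations are strongly hyperbolic near flat space. The masses of the spin-2 and spin-0 gravitons have to be equal. The mass term has to be of the Born--Infeld type, $\sqrt{-\det[(1-b)g+b\Bg]}$ minus two volume terms, with a single free number $b$. The Babak--Grishchuk mass term is not in this family. For every non-negative ratio of the squared masses it has non-real characteristic speeds in arbitrarily weak fields. For the Born--Infeld family we prove that Minkowski space is globally stable under small localized perturbations without symmetry, although the spin-0 graviton is a ghost. We also exclude Killing horizons of stationary black holes, including rotating and extremal ones. Exactly one member of the family, the Freund--Maheshwari--Schonberg theory, stops cosmological collapse at every density of matter.
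\end{abstract}

\section{Introduction}

When general relativity (GR) is written as a theory of a tensor field on a fixed background \cite{GPP,Petrov}, the background metric can be used to build a mass term. Babak and Grishchuk \cite{BG} added to the Lagrangian the two quadratic invariants of the field. They obtained spin-2 and spin-0 gravitons with inverse Compton wavelengths $\alpha$ and $\beta$. They found that the weak-field predictions of GR are recovered for small masses, that the Schwarzschild horizon disappears, and that the Friedmann universe oscillates. The review \cite{Petrov} leads up to these results. The first of them rests on the linearized equations. The other two rest on highly symmetric solutions, studied partly numerically, and in detail for $\alpha=\beta$ and $\alpha=2\beta$ respectively.

Beyond the quadratic order a mass term is an arbitrary function of four invariants. This function decides whether the exact equations can be evolved from general initial data. It is therefore desirable to know the mass terms with the following properties:
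\begin{itemize}
\item The exact equations are strongly hyperbolic, at least for weak fields.
\item Weak fields remain weak for all time and approach solutions of the linear theory.
\item The absence of horizons does not depend on spherical symmetry.
\item The cosmological bounce does not depend on the amount of matter.
\end{itemize}

Non-linear theories with spin-2 and spin-0 gravitons go back to Ogievetsky and Polubarinov \cite{OP} and to Freund, Maheshwari and Schonberg (FMS) \cite{FMS}; see \cite{PS} for their history. The FMS equations are also those of Logunov's theory, where the oscillating universe is well known \cite{GLMT}. It is known too that the background coordinates enter the FMS theory as minimally coupled scalar fields \cite{Pitts}. In all these theories the spin-0 mode is a ghost \cite{BD}. A ghost alone does not prevent stability under small perturbations, as Held has stressed for Klein--Gordon systems \cite{Held}.

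Recent work on the initial value problem concerns the ghost-free theory of de Rham, Gabadadze and Tolley \cite{dRGT}, whose quadratic part is of the Fierz--Pauli type. For its minimal mass term Ko\.zuszek and Wiseman \cite{KW} established strong hyperbolicity at Minkowski space, and for generic nearby fields and wave directions. They conjectured it for a whole neighbourhood. The helicity-2 characteristics were determined for two of the three mass terms in \cite{dRKTW}. On horizons, the closest result is that of Deffayet and Jacobson \cite{DJ}. They showed that a Killing horizon is shared by both metrics if both have the same reflection symmetry or both are regular at the bifurcation surface. Black holes with a flat background which avoid these assumptions exist in the ghost-free theory \cite{BF}. We know of no published classification of mass terms by hyperbolicity.

Here such a classification is given for all mass terms not of the Fierz--Pauli type. In section 2 we derive the principal symbol for an arbitrary mass term. In section 3 we present a one-parameter family of the Born--Infeld type. In section 4 we prove the main result: there are no other strongly hyperbolic mass terms. In section 5 we show that the Babak--Grishchuk theory is not even weakly hyperbolic. In sections 6 and 7 the remaining three properties are examined for the Born--Infeld family. The scope of the results is discussed in section 8.

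The notations are as follows.
\begin{itemize}
\item The signature is $(+,-,-,-)$, the speed of light is unity and $\kappa=8\pi G$. The dynamical metric is $g_{\mu\nu}$ and the flat background metric is $\Bg_{\mu\nu}$. Their covariant derivatives are $D_\mu$ and $\bar D_\mu$. A hat marks a density of weight $+1$.
\item The gravitational field $l^{\mu\nu}$ is defined by $\sqrt{-g}\,g^{\mu\nu}=\sqrt{-\Bg}\,(\Bg^{\mu\nu}+l^{\mu\nu})$. Its indices are moved with $\Bg$. We also use the matrices $B^\mu{}_\nu=g^{\mu\rho}\Bg_{\rho\nu}$ and $X=B-1$. A trace is written as $[X]$.
\item Algebraic calculations are done in a $g$-orthonormal frame, and a dot is the Lorentzian product. The operator $a\otimes a'$ maps $x$ to $a\,(a'\cdot x)$, and $a\vee a'=a\otimes a'+a'\otimes a$. Norms are Euclidean norms of components. The letter $C$ denotes constants.
\end{itemize}

\section{Exact field equations with an arbitrary mass term}

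Consider the Lagrangian
\begin{equation}
\hat{\cal L}=-\frac1{2\kappa}\,(\hat R+\hat U)+\hat{\cal L}^M,\qquad \hat U=\sqrt{-g}\,u(X),
\end{equation}
where $u$ is an analytic function of $[X],[X^2],[X^3],[X^4]$ near $X=0$. A multiple of $\sqrt{-\Bg}$ does not affect the field equations, so we take $u(0)=0$. Flat space is a solution only if $u$ has no linear term. Thus
\begin{equation}\label{adm}
u=k_1[X^2]+k_2[X]^2+O(X^3),\qquad k_1\ne0,\quad k_1+k_2\neq0 .
\end{equation}
The inequalities exclude a massless spin-2 field and the Fierz--Pauli case. We call such mass terms {\it admissible}. The Babak--Grishchuk term
\begin{equation}\label{UBG}
\hat U_{BG}=\sqrt{-\Bg}\,\big[k_1l^{\alpha\beta}l_{\alpha\beta}+k_2(l^\alpha_\alpha)^2\big]
\end{equation}
has the expansion (\ref{adm}). Hence every admissible term gives the linear theory of \cite{BG}, with $\alpha^2=4k_1$ and $\beta^2=-2k_1(k_1+4k_2)/(k_1+k_2)$. It is convenient to put
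\begin{equation}
\lambda=1+\frac{2k_2}{k_1}=\frac{\alpha^2-\beta^2}{2\alpha^2+\beta^2}\ne-1 .
\end{equation}
The field equations and their divergence are
\begin{equation}\label{FE}
G_{\mu\nu}+M_{\mu\nu}=\kappa T_{\mu\nu},\qquad D^\nu M_{\mu\nu}=0,\qquad \sqrt{-g}\,M_{\mu\nu}\equiv\frac{\di\hat U}{\di g^{\mu\nu}} .
\end{equation}

Initial data in vacuum are easy to describe. Take the slice $t=0$ in Lorentzian coordinates of the background. The normal projections of $G_{\mu\nu}$ depend only on the induced metric $\gamma_{ij}$ and the extrinsic curvature $K_{ij}$. In the linear order $M_{\mu\nu}=2k_1X_{\mu\nu}+2k_2\eta_{\mu\nu}[X]$. So $X_{00}$ enters $M_{00}$ with the coefficient $2(k_1+k_2)$, and $X_{0i}$ enters $M_{0i}$ with the coefficient $2k_1$. By the implicit function theorem the four constraints determine the lapse and the shift pointwise. Thus small $\gamma_{ij}-\delta_{ij}$ and $K_{ij}$ are {\it free} data, and they may have compact support.

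For the evolution we regard the Lorentzian coordinates $\phi^a$ of the background as fields (clock, or St\"uckelberg, fields \cite{AGS,Pitts}):
\begin{equation}
\Bg_{\mu\nu}=\eta_{ab}\,\di_\mu\phi^a\di_\nu\phi^b .
\end{equation}
Their Euler--Lagrange equations are equivalent to $D^\nu M_{\mu\nu}=0$. In a harmonic gauge one gets a second order system for $g_{\mu\nu}$ and $\phi^a$. The equations for the metric contain only first derivatives of $\phi^a$, and the equations for $\phi^a$ contain only first derivatives of the metric. The principal symbol is therefore block diagonal. One block consists of ten wave operators of $g$. The other is a $4\times4$ matrix $P$, which we now find.

Let $q$ be the wave vector. Replace $\di_\mu\phi^a$ by $\di_\mu\phi^a+\tau q_\mu v^a$ and put $w_\mu=v_a\di_\mu\phi^a$. Then
\begin{equation}\label{var}
X\ \to\ X+\tau\,q\vee w+\tau^2\,(w\cdot B^{-1}w)\,q\otimes q .
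\end{equation}
The symbol is the second derivative of $u$ with respect to $\tau$:
\begin{equation}\label{P}
w\cdot P(X;q)\,w=u''(X)[q\vee w,\,q\vee w]+2\,(w\cdot B^{-1}w)\,u'(X)[q\otimes q].
\end{equation}
In particular,
\begin{equation}\label{P0}
P(0;q)=\alpha^2\,(q\cdot q+\lambda\,q\otimes q).
\end{equation}

Write $q=(\omega,{\bf n})$ with $|{\bf n}|=1$, and $P=P_2\omega^2+P_1\omega+P_0$. The matrix $P_2$ is invertible for small $X$ because $\lambda\ne-1$. The symbol of the first order reduction is
$$
{\cal A}(X,{\bf n})=\begin{pmatrix}0&1\\-P_2^{-1}P_0&-P_2^{-1}P_1\end{pmatrix}.
$$
We call the theory {\it strongly hyperbolic near flat space} if $\|\exp(it{\cal A})\|\le C$ for all real $t$, all ${\bf n}$ and all sufficiently small $X$. This is the usual condition for an energy estimate without loss of derivatives. By the Kreiss matrix theorem \cite{KL} it means that ${\cal A}$ has real eigenvalues and a uniformly bounded symmetrizer with bounded inverse.

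Only one consequence of this condition is needed. The Laplace transform gives $\|(\omega-{\cal A})^{-1}\|\le C/|{\rm Im}\,\omega|$. The upper right block of $(\omega-{\cal A})^{-1}$ is $P^{-1}P_2$. Hence, for all complex $w$ and $\omega$ and all small $X$,
\begin{equation}\label{res}
|{\rm Im}\,\omega|\,|w|\le C\,|P(X;\omega,{\bf n})\,w| .
\end{equation}

\section{Mass terms of the Born--Infeld type}

For a real number $b$ and a constant $m^2\neq0$ define
\begin{equation}\label{Ub}
f_{\mu\nu}=(1-b)g_{\mu\nu}+b\,\Bg_{\mu\nu},\qquad
\hat U_b=\frac{m^2}{b(1-b)}\Big[\sqrt{-f}-(1-b)\sqrt{-g}-b\sqrt{-\Bg}\Big].
\end{equation}
The first term is the familiar volume of the graph of $\phi$ in a product of two spacetimes. The values $b=0$ and $b=1$ are understood as limits. The first limit,
$$
\hat U_0=m^2\big[\half\sqrt{-g}\,g^{\mu\nu}\Bg_{\mu\nu}-\sqrt{-g}-\sqrt{-\Bg}\big],
$$
is the FMS mass term. The second is obtained from it by exchanging $g$ and $\Bg$.

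Let $\pi_n(X)$ be the part of degree $n$ of $\det(1+X)^{1/2}$, so that
$$
\pi_2=\tfrac18[X]^2-\tfrac14[X^2],\qquad \pi_3=\tfrac16[X^3]-\tfrac18[X][X^2]+\tfrac1{48}[X]^3 .
$$
Then
\begin{equation}\label{series}
u_b=-m^2\sum_{n\ge2}(1+b+\dots+b^{n-2})\,\pi_n(X).
\end{equation}
Thus $k_1=m^2/4$ and $k_2=-m^2/8$, that is, $\alpha^2=\beta^2=m^2$.

Put $\Phi=(1+bX)^{-1}$ and $J=\det(1+bX)^{1/2}$. The change (\ref{var}) has rank two, and it multiplies $J^2$ by
$$
(1+b\tau\,q\cdot\Phi w)^2+b\tau^2\,(q\cdot\Phi q)\;w\cdot(B^{-1}-b\Phi)w .
$$
Here $B^{-1}-b\Phi=(1-b)B^{-1}\Phi$. For $b=1$ this shows that $\sqrt{-\Bg}$ does not contribute to the symbol. We obtain
\begin{equation}\label{Pb}
P_b(X;q)=m^2J\,(q\cdot\Phi q)\,B^{-1}\Phi ,
\end{equation}
which holds by continuity also for $b=0,1$. This is an invertible matrix times $f^{\mu\nu}q_\mu q_\nu$, where $f^{\mu\nu}$ is the inverse of $f_{\mu\nu}$. The matrix ${\cal A}$ then consists of four copies of a $2\times2$ matrix with real eigenvalues close to $\pm1$. So every $\hat U_b$ is strongly hyperbolic near flat space.

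We shall also need the field equations explicitly. Variation of (\ref{Ub}) gives
\begin{equation}\label{Mb}
M^{\mu\nu}=\frac{m^2}{2b}\,(g^{\mu\nu}-Jf^{\mu\nu}),\qquad\mbox{or}\qquad
M=\frac{m^2}{2}\Big(JX\Phi+\frac{1-J}{b}\Big).
\end{equation}
For $b=0$ this is $M=\half m^2(X-\half[X])$. The Christoffel symbols of $f$ and $g$ differ by $bf^{\rho\sigma}\di_\sigma\phi_a\,D_\mu D_\nu\phi^a$. Therefore
\begin{equation}\label{div}
D_\mu M^{\mu\nu}=\half m^2J\,f^{\nu\sigma}\di_\sigma\phi_a\;f^{\alpha\beta}D_\alpha D_\beta\phi^a ,
\end{equation}
and the equations for the clock fields are $f^{\alpha\beta}D_\alpha D_\beta\phi^a=0$.

\section{Classification of strongly hyperbolic mass terms}

\begin{theorem}
An admissible mass term is strongly hyperbolic near flat space if and only if it equals $\hat U_b$ for some real $b$, with $m^2=\alpha^2$. In particular, $\alpha^2=\beta^2$ is necessary.
\end{theorem}

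Sufficiency was shown in section 3. For necessity we assume (\ref{res}) and proceed in four steps.

{\it Step 1: the masses are equal.} From (\ref{P0}),
$$
P(0;q)^{-1}=\frac1{\alpha^2}\left[\frac1{q\cdot q}-\frac{\lambda}{1+\lambda}\,\frac{q\otimes q}{(q\cdot q)^2}\right].
$$
If $\lambda\ne0$, this has a double pole at $\omega=1$, which contradicts (\ref{res}). So $\lambda=0$. With $m^2=\alpha^2$ we then have $u-u_b=O(X^3)$ for every $b$.

{\it Step 2: the first deviation from $u_b$.} Suppose that, for some $b$ and some $n\ge3$,
\begin{equation}
u-u_b=V(X)+O(X^{n+1}),
\end{equation}
where $V$ is a homogeneous invariant polynomial of degree $n$. Define the symmetric operator $Q(X;q)$ by
\begin{equation}\label{Q}
w\cdot Q(X;q)\,w=V''(X)[q\vee w,\,q\vee w].
\end{equation}
It has degree $n-2$ in $X$ and degree 2 in $q$. Fix an arbitrary $X$, not necessarily small, and let $s\to+0$. By (\ref{P}),
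$$
P(sX;q)=P_b(sX;q)+s^{n-2}Q(X;q)+O(s^{n-1}).
$$
Let $\omega_s=1+O(s)$ be the real root of $q\cdot(1+bsX)^{-1}q=0$. Put $\omega=\omega_s+s^{n-2}z$ with $z=i/(2m^2)$. Then (\ref{Pb}) gives
$$
P(sX;\omega,{\bf n})=s^{n-2}\big(i+Q(X;q_0)+O(s)\big),\qquad q_0=(1,{\bf n}).
$$
Substitute this into (\ref{res}), divide by $s^{n-2}$ and pass to the limit. We find
\begin{equation}\label{bound}
\big\|(i+Q(X;q_0))^{-1}\big\|\le 2|m^2|\,C ,
\end{equation}
with one constant for {\it all} $X$ and ${\bf n}$. A positive factor in $q_0$ can be absorbed into $X$ by homogeneity. So (\ref{bound}) holds for every future directed null $q_0$.

{\it Step 3: Lorentz invariance makes $Q$ a scalar.} For a boost $\Lambda$ one has
$$
\Lambda\,Q(X;q_0)\,\Lambda^{-1}=Q(\Lambda X\Lambda^{-1};\Lambda q_0).
$$
By (\ref{bound}), the matrix ${\cal R}=(i+Q(X;q_0))^{-1}$ stays bounded under conjugation by all boosts. A boost of rapidity $\vartheta$ is diagonal in a null frame, with eigenvalues $e^{\vartheta},e^{-\vartheta},1,1$. Conjugation multiplies each entry of ${\cal R}$ between different eigenspaces by a non-zero power of $e^\vartheta$. These entries must vanish, so ${\cal R}$ commutes with every boost.

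Every null vector spans a one-dimensional eigenspace of some boost, and hence is an eigenvector of ${\cal R}$. It follows that ${\cal R}$, and with it $Q(X;q_0)$, is a multiple of the unit matrix. By (\ref{Q}),
\begin{equation}\label{nullnull}
V''(X)[q\vee w,\,q\vee w]=0\qquad\mbox{whenever $q$ and $w$ are both null.}
\end{equation}

{\it Step 4: solution of (\ref{nullnull}).} The polynomial $V$ is determined by its values on $X={\rm diag}(x_0,x_1,x_2,x_3)$, where it is a symmetric polynomial of the $x_i$. Take $q=e_0+e_1$ and $w=e_0-e_1$, where $e_\mu$ are the frame vectors. Then $q\vee w=2\,{\rm diag}(1,1,0,0)$. By (\ref{nullnull}) and the symmetry of $V$,
\begin{equation}\label{pairs}
\Big(\frac{\di}{\di x_i}+\frac{\di}{\di x_j}\Big)^2V=0\qquad\mbox{for all } i\ne j .
\end{equation}
Introduce the variables
\begin{align*}
y_0&=x_0+x_1+x_2+x_3,& y_1&=x_0+x_1-x_2-x_3,\\
y_2&=x_0-x_1+x_2-x_3,& y_3&=x_0-x_1-x_2+x_3 .
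\end{align*}
The six equations (\ref{pairs}) become $(\di_{y_0}\pm\di_{y_a})^2V=0$ for $a=1,2,3$. Equivalently,
$$
\di_{y_0}\di_{y_a}V=0,\qquad \di_{y_a}^2V=-\di_{y_0}^2V .
$$
These imply $\di^3_{y_0}V=-\di_{y_0}\di_{y_a}^2V=0$, so all second derivatives of $\di_{y_0}V$ vanish. But $\di_{y_0}V$ is homogeneous of degree $n-1\ge2$, so it is zero. Then $\di_{y_a}^2V=0$ for each $a$. Thus $V$ depends only on $y_1,y_2,y_3$ and is at most linear in each of them. Consequently $V=0$ for $n\ge4$, while for $n=3$ it is a multiple of $y_1y_2y_3=16\,\pi_3$.

Now apply steps 2--4 with $b=0$ and $n=3$. The cubic part of $u-u_0$ is a multiple of $\pi_3$, and we write it as $-m^2b\,\pi_3$. This defines $b$, and by (\ref{series}) we have $u-u_b=O(X^4)$. Applying the same steps with this $b$ and $n=4,5,\dots$, we see that all Taylor coefficients of $u-u_b$ vanish. Since both functions are analytic, $u=u_b$. Theorem 1 is proved.

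For a function $u$ that is only smooth, the same proof identifies its Taylor series. The symbol (\ref{P}) is also unchanged if $\eta_{ab}$ is replaced by a curved metric $\Bg_{ab}(\phi)$. Thus the classification holds on an arbitrary curved background.

\section{Characteristics of the Babak--Grishchuk theory}

The term (\ref{UBG}) fails in a stronger sense than that of Theorem 1.

\begin{theorem}
Let $\beta^2/\alpha^2\ge0$. For the mass term (\ref{UBG}) there are arbitrarily small $X$ and real spatial wave vectors for which $\det P=0$ has a non-real root $\omega$.
\end{theorem}

The assumption means $-1<\lambda\le\frac12$. It covers all ordinary masses, and also the variant of \cite{BG} in which $\alpha^2$ and $\beta^2$ are both negative.

Put $j=(\det B)^{1/2}$. Then $l^\mu{}_\nu=B^\mu{}_\nu/j-\delta^\mu_\nu$, and
$$
\frac{u_{BG}}{k_1}=\frac{\Theta}{j}+2(1-2\lambda)\big([B]-2j\big),\qquad \Theta=[B^2]-\half(1-\lambda)[B]^2 .
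$$
Set $w=Bp$. The change (\ref{var}) becomes $B\to(1+\tau q\otimes p)B(1+\tau p\otimes q)$, so that $j\to j(1+\tau\,p\cdot q)$. Collecting the terms with $\tau^2$, and writing $q^2=q\cdot q$, we get
\begin{align}
\frac{j}{\alpha^2}\,w\cdot Pw={}&\Big\{q\cdot Bq+\big((1-2\lambda)j-\half(1-\lambda)[B]\big)q^2\Big\}\,p\cdot Bp+q^2\,p\cdot B^2p\nonumber\\
&+\lambda(p\cdot Bq)^2-\big(2p\cdot B^2q-(1-\lambda)[B]\,p\cdot Bq\big)(p\cdot q)+\half\Theta\,(p\cdot q)^2 .\label{PBG}
\end{align}
Below $\ell=(1,-1,0,0)$ and $y=q\cdot Xq$.

{\it Unequal masses, $\lambda\ne0$.} Take $X=\epsilon\,\ell\vee e_2$. Then $X^2=-\epsilon^2\ell\otimes\ell$, $X^3=0$, $j=1$ and $[B]=[B^2]=4$. Put $z=q\cdot X^2q$ and $d=q^2+y$. The right hand side of (\ref{PBG}) is the quadratic form in $p$ of the operator
$$
S+\lambda\,(q-Xq)\otimes(q-Xq)-q\vee X^2q,\qquad S=B(y+q^2B).
$$
Here $S=d+(2d-y)X+(d-y)X^2$, so $\det S=d^4$. The numbers $A_i=q\cdot X^iS^{-1}q$ vanish for $i\geq3$, and
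$$
A_2=\frac zd,\quad A_1=\frac yd-\frac{(2d-y)z}{d^2},\quad
A_0=\frac{d-y}{d}-\frac{(2d-y)y}{d^2}+\frac{(3d^2-3dy+y^2)z}{d^3}.
$$
The operator differs from $S$ by a matrix of rank at most three. Its determinant is therefore $d^4$ times a $3\times3$ determinant, which equals
$$
(1-A_2)^2+\lambda\big\{A_0-2A_1(1-A_2)+A_2(1-A_2)^2\big\}.
$$
The full determinant is thus $d\,\Delta$, where
$$
\Delta=d(d-z)^2+\lambda\big\{d^3+(8z-5y)d^2+(y^2-3yz-6z^2)d+z(y+z)^2\big\}.
$$
With $d=z(1+\delta)$ and $y=\sigma z$ this becomes
\begin{equation}\label{cubic}
\frac{\Delta}{z^3}=(1+\lambda)\delta^3+\big(1+\lambda(11-5\sigma)\big)\delta^2+\lambda(\sigma^2-13\sigma+13)\,\delta+2\lambda(\sigma-1)(\sigma-2).
\end{equation}

If all roots of a real cubic $\sum a_i\delta^i$ are real, then $a_1^2-3a_0a_2\ge0$ by Newton's inequality. Three choices of $\sigma$ give a non-real root:
\begin{itemize}
\item For $\sigma=\frac12$ one has $a_1^2-3a_0a_2=\frac9{16}\lambda(13\lambda-8)$. This is negative for $0<\lambda<\frac8{13}$.
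\item For $\sigma=\frac32$ one has $a_1^2-3a_0a_2=\frac1{16}\lambda(373\lambda+24)$. This is negative for $-\frac{24}{373}<\lambda<0$.
\item For $\sigma=2$ the cubic is $\delta\{(1+\lambda)(\delta^2+\delta)-9\lambda\}$. The quadratic factor has the discriminant $(1+\lambda)(1+37\lambda)$, which is negative for $-1<\lambda<-\frac1{37}$.
\end{itemize}
These intervals cover all $\lambda\ne0$ in $(-1,\frac12]$.

It remains to return to the frequency. Take $q=(1+\epsilon^2\nu,\,1,\,\epsilon\sigma,\,0)$. As $\epsilon\to0$,
$$
\epsilon^{-2}z\to-4,\qquad \epsilon^{-2}y\to-4\sigma,\qquad \epsilon^{-2}d\to2\nu-\sigma^2-4\sigma ,
$$
uniformly for bounded complex $\nu$. So $\epsilon^{-6}\Delta$ tends to a cubic in $\nu$ with a non-real root. By Hurwitz's theorem, $\Delta$ has a non-real root $\nu$ for all small $\epsilon\neq0$.

{\it Equal masses, $\lambda=0$.} Take $X=\epsilon\,\ell\otimes\ell+{\rm diag}(0,0,a,-a)$ and $q=(\omega,1,0,0)$. Now $[B]=4$, $j=\sqrt{1-a^2}$ and $\Theta=2a^2-4$. The $(0,1)$ block of (\ref{PBG}) decouples. It is the form of the operator $d+(d+q^2)X+a^2q\otimes q$, where now $d=y+jq^2$. Its determinant, multiplied by $j$, is
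$$
(j+a^2)\,d^2-a^2(2+j)\,d\,y+a^2y^2 .
$$
As a quadratic in $d/y$ it has the discriminant $a^4(2+j)^2-4a^2(j+a^2)$, which is negative for small $a\ne0$. Since $d/y=1+j(\omega-1)/(\epsilon(\omega+1))$, the frequency is not real. Theorem 2 is proved.

These values of $X$ occur in actual solutions. By section 2, the lapse and shift at a point can be given any small values by adjusting the derivatives of $\gamma_{ij}$ and $K_{ij}$ there. For analytic data the Cauchy--Kovalevskaya theorem then gives a local solution with the prescribed $X$ at that point. There the equations with frozen coefficients have modes whose growth rate is proportional to the wave number.

\section{Non-linear stability of Minkowski space}

From now on the mass term is $\hat U_b$ with $m^2>0$ and arbitrary real $b$.

\begin{theorem}
Let the smooth free data $\gamma_{ij}-\delta_{ij}$ and $K_{ij}$ be supported in a ball of radius $r_0$ and have $C^{14}$ norms at most $\varepsilon$. If $\varepsilon\le\varepsilon_0(b,m,r_0)$, the vacuum equations (\ref{FE}) have a smooth solution with these data on the whole background Minkowski space. It satisfies
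\begin{equation}
|l^{\mu\nu}|+|\di l^{\mu\nu}|\le C\varepsilon\,(1+|t|)^{-3/2},
\end{equation}
and all causal geodesics of $g$ are complete. As $t\to\pm\infty$, the field $l^{\mu\nu}$ approaches in $L^2({\mathbb R}^3)$ a solution of the linearized equations.
\end{theorem}

{\it Reduction to Klein--Gordon equations.} Put $g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$ and $\phi^a=x^a+\xi^a$. We use the gauge
\begin{equation}
{\cal G}_\nu\equiv g_{\nu\rho}\,g^{\alpha\beta}\Gamma^\rho_{\alpha\beta}+m^2\eta_{\nu a}\xi^a=0 .
\end{equation}
It is a non-linear version of the 't~Hooft--Feynman gauges used in linear St\"uckelberg calculations \cite{AGS}. Consider the reduced system
\begin{equation}\label{red}
R_{\mu\nu}-D_{(\mu}{\cal G}_{\nu)}+M_{\mu\nu}-\half g_{\mu\nu}M^\rho_\rho=0,\qquad
f^{\alpha\beta}D_\alpha D_\beta\phi^a+\eta^{a\rho}{\cal G}_\rho=0 .
\end{equation}
In the linear order,
$$
M_{\mu\nu}-\half g_{\mu\nu}M^\rho_\rho=\half m^2(\di_\mu\xi_\nu+\di_\nu\xi_\mu-h_{\mu\nu}).
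$$
The terms with $\di\xi$ cancel against those in $D_{(\mu}{\cal G}_{\nu)}$. In the second equation the linear terms with Christoffel symbols cancel. So for $\Psi=(h,\xi)$ the system (\ref{red}) is
\begin{equation}\label{KG}
g^{\alpha\beta}\di_\alpha\di_\beta h_{\mu\nu}+m^2h_{\mu\nu}={\cal N}_{\mu\nu}(\Psi,\di\Psi),\qquad
f^{\alpha\beta}\di_\alpha\di_\beta\xi^a+m^2\xi^a={\cal N}^a(\Psi,\di\Psi).
\end{equation}
The right hand sides are analytic and at least quadratic. The principal part is diagonal, so the system is locally well posed \cite{HKM}.

On the initial slice we take $\xi^a=\di_t\xi^a=0$ and find the lapse and shift from the constraints. Then $K_{ij}$ fixes $\di_tg_{ij}$, and ${\cal G}_\nu=0$ fixes $\di_tg_{0\mu}$. These data are of order $\varepsilon$ and vanish outside the ball. As in GR, the constraints and (\ref{red}) imply $\di_t{\cal G}_\nu=0$ initially. The Bianchi identity applied to (\ref{red}) gives
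$$
D^\rho D_\rho{\cal G}_\nu+R_\nu{}^\rho{\cal G}_\rho=2D^\mu M_{\mu\nu}.
$$
By (\ref{div}) and (\ref{red}), the right hand side is linear and homogeneous in ${\cal G}_\nu$. Hence ${\cal G}_\nu\equiv0$, and a solution of (\ref{KG}) solves (\ref{FE}).

{\it Global estimate.} We apply Klainerman's method \cite{Kl,Ho}. We give the estimates, since (\ref{KG}) contains two different metrics. Shift the time so that the data lie at $t_0=r_0+1$. The solution is then supported in $r\le t-1$. Foliate this region by the hyperboloids $H_s$: $t^2-r^2=s^2$. There one has $s\le t\le s^2$. Local theory takes the solution up to $H_{t_0}$ with norms of order $\varepsilon$.

Let $Z$ run over the translations and boosts of $\eta$. Define
$$
E(s)=\sum_{|I|\le8}\int_{H_s}\Big(|\di_tZ^I\Psi|^2+|\nabla Z^I\Psi|^2+2\frac{x^i}{t}\,\di_tZ^I\Psi\,\di_iZ^I\Psi+m^2|Z^I\Psi|^2\Big)d^3x ,
$$
where the components of $\Psi$ are summed with positive signs. This energy controls $Z^I\Psi$ and $(s/t)\,\di Z^I\Psi$ in $L^2(H_s)$. The Sobolev inequality on hyperboloids \cite[section 7.6]{Ho} states that $\sup_{H_s}t^{3/2}|\psi|\le C\sum_{|I|\le2}\|Z^I\psi\|_{L^2(H_s)}$. So, as long as $E\le\varrho^2$ with a small constant $\varrho$,
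\begin{equation}\label{decay}
|Z^I\Psi|\le C\varrho\,t^{-3/2},\qquad |I|\le6 .
\end{equation}

Each component $\psi$ of $Z^I\Psi$ satisfies ${\sf g}^{\alpha\beta}\di_\alpha\di_\beta\psi+m^2\psi=F_I$, where ${\sf g}$ is $g$ or $f$. Every term of $F_I$ is a bounded coefficient times at least two factors $Z^{I'}\Psi$ or $\di Z^{I'}\Psi$ with $|I'|\le8$. Any two factors together carry at most 11 derivatives. So all factors but one obey (\ref{decay}), and
$$
\|F_I\|_{L^2(H_s)}\le C\varrho\,\sup_{H_s}\Big(t^{-3/2}\,\frac ts\Big)E^{1/2}\le C\varrho\,s^{-3/2}E^{1/2}.
$$

Multiply the equation by $\di_t\psi$ and integrate between two hyperboloids, with $d^4x=(s/t)\,ds\,d^3x$. The boundary terms differ from the flat energies by at most
$$
C\int_{H_s}|{\sf g}-\eta|\,|\di\psi|^2d^3x\le C\varrho\,\sup_{H_s}(t^{1/2}s^{-2})\,E\le C\varrho E .
$$
The same bound shows that $H_s$ is spacelike for both metrics. The volume terms are bounded by
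$$
C\int_{H_s}\frac st\,\big(|F_I||\di_t\psi|+|\di{\sf g}|\,|\di\psi|^2\big)d^3x\le C\varrho\,s^{-3/2}E .
$$
For small $\varrho$ we therefore have
$$
E(s)\le 2E(t_0)+C\varrho\int_{t_0}^s s'^{-3/2}E(s')\,ds' .
$$
Gronwall's inequality gives $E(s)\le C\varepsilon^2$. For small $\varepsilon$ this improves the assumption $E\le\varrho^2$. So the solution exists for all $s$, and (\ref{decay}) holds with $\varepsilon$ in place of $\varrho$. The past is treated in the same way.

{\it Consequences.} Since $|\di\xi|$ is uniformly small, $x\mapsto\phi$ is a diffeomorphism of ${\mathbb R}^4$. Passing to the coordinates $\phi^a$ gives the stated solution and its decay. Along a causal geodesic with affine parameter $\tau$,
$$
\Big|\frac{d}{dt}\ln\frac{dt}{d\tau}\Big|\le C\varepsilon(1+|t|)^{-3/2}.
$$
So $dt/d\tau$ is bounded above and below, and the geodesic is complete.

By (\ref{decay}), $(\Box+m^2)\Psi$ and its first four derivatives are $O(t^{-3})$ in a region of volume $O(t^3)$. The $H^4$ norm of $(\Box+m^2)\Psi$ is thus integrable in time. Hence $\Psi$ approaches a free Klein--Gordon field $\Psi_\infty$ in $H^5\times H^4$. The linearized ${\cal G}_\nu$ evaluated on $\Psi_\infty$ is a free field whose energy tends to zero, so it vanishes. Therefore $\Psi_\infty$ defines a solution of the linearized equations (\ref{FE}). The non-linear terms in the relation between $\Psi$ and $l^{\mu\nu}$, including the change of coordinates, are $O(t^{-3/2})$ in $L^2$. Theorem 3 is proved.

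\section{Horizons and cosmological solutions}

In this section the fields need not be weak. We require only that $g$, $\Bg$ and $f$ be smooth Lorentzian metrics and that the $\phi^a$ be smooth single-valued functions.

\begin{theorem}
Let ${\cal H}$ be a Killing horizon of $g$ with generator $\chi$, and let the vacuum equations with the mass term $\hat U_b$ hold near ${\cal H}$. Then $\chi$ is a Killing vector of $\Bg$. The horizon has no compact cross-section in either of the following cases:

(a) the surface gravity is constant, the value zero being allowed;

(b) $\chi=\di_t+\Omega\,\di_\varphi$ in some Lorentzian frame of the background, with any $\Omega$.
\end{theorem}

Condition (a) holds automatically if $g$ is static or has the $t$--$\varphi$ reflection symmetry \cite{RW}. In contrast with \cite{DJ}, the background need not share such a symmetry, and no bifurcation surface is used.

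The flow of $\chi$ preserves $G_{\mu\nu}$, and hence $M_{\mu\nu}$. By (\ref{Mb}) it preserves $\sqrt{-f}f^{\mu\nu}$ if $b\ne0$, and $X-\half[X]$ if $b=0$. In both cases it preserves $\Bg$.

Let $\varkappa$ be the surface gravity and suppose that $\Sigma$ is a compact connected cross-section. We use a standard identity, which needs no energy condition \cite[section 12.5]{Wald}: for $v$ tangent to ${\cal H}$,
\begin{equation}\label{zero}
R_{\mu\nu}\chi^\mu v^\nu=\pm\,v^\mu\di_\mu\varkappa .
\end{equation}
The sign depends only on conventions, and $\varkappa$ is constant along $\chi$. By (\ref{Mb}), the Ricci operator is $-\half m^2JY$ plus a multiple of unity, where $Y=X\Phi$. Hence on $\Sigma$
$$
Y\chi=\mu\chi+W ,
$$
where $W$ is tangent to $\Sigma$ and vanishes exactly at the critical points of $\varkappa$. Since $X=(1+bX)Y$,
\begin{equation}\label{eig}
(1-b\mu)\,X\chi=\mu\chi+(1+bX)W .
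\end{equation}
At a zero of $W$ one has $1-b\mu\ne0$, because $1-bY=\Phi$ is invertible. So at such a point $\chi$ is an eigenvector of $X$, and $\Bg_{\mu\nu}\chi^\nu$ is proportional to $g_{\mu\nu}\chi^\nu$.

In case (a), $W$ vanishes identically. Then $\chi$ is a null normal to ${\cal H}$ also for $\Bg$. For tangent vectors $v,v'$ the form $\Bg(\bar D_v\chi,v')$ is symmetric because $\chi$ is normal. It is antisymmetric because $\chi$ is a Killing vector. So it vanishes, and $\bar D_v\chi$ is parallel to $\chi$. Thus $\chi$ has a constant direction in the coordinates $\phi^a$, and $\phi(\Sigma)$ lies in a null hyperplane. Projection along $\chi$ gives a local diffeomorphism of the compact surface $\Sigma$ into ${\mathbb R}^2$. This is impossible.

In case (b), take a point of $\Sigma$ where $\varkappa$ is maximal. Near it (\ref{eig}) gives $X\chi=\mu'\chi+O(|W|)$ with some function $\mu'$. Contracting (\ref{eig}) with $\chi$, we obtain
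$$
(1-b\mu)\,\Bg(\chi,\chi)=b\,(X\chi)\cdot W=O(|W|^2).
$$
So at this point $\Bg(\chi,\chi)$ vanishes together with its derivatives along ${\cal H}$. Its gradient is therefore proportional to $\Bg_{\mu\nu}\chi^\nu$, which is $\Bg$-null. But $\Bg(\chi,\chi)=1-\Omega^2r_\perp^2$, where $r_\perp$ is the distance from the axis. Wherever this function vanishes, its gradient is non-zero and spacelike. This contradiction proves Theorem 4.

We turn to spatially flat cosmology, with $\Bg=\eta$ and $ds^2=N^2dt^2-a^2d{\bf x}^2$. Let the matter density be $\rho\propto a^{-\nu}$ with $0<\nu<6$; this includes dust and radiation. Put
$$
f_0^2=(1-b)N^2+b,\qquad f_1^2=(1-b)a^2+b,\qquad H=\frac{\dot a}{Na}.
$$
From (\ref{Mb}),
\begin{equation}\label{Fr}
3H^2=\kappa\rho-M^0_0,\qquad M^0_0=\frac{m^2}{2b}\Big(1-\frac{Nf_1^3}{f_0\,a^3}\Big).
\end{equation}
For $b\ne1$ the equation for $\phi^0$ integrates to $f_1^3/f_0=C_0$, a positive constant.

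If $b>0$, then $M^0_0<m^2/(2b)$. If $b<0$, the condition $f_1^2>0$ bounds $a$ from below. Moreover, $(1+|b|)N^2=f_1^6/C_0^2+|b|$ and $f_1^2<(1+|b|)a^2$. So $C_0N/a^3$ is bounded, and $M^0_0$ is bounded above by a constant depending only on $b$, $m$ and $C_0$. In both cases, a contraction in which $\kappa\rho$ has exceeded the bound never stops, because $\rho$ only grows.

For $b=0$ one has $N=a^3/C_0$, and (\ref{Fr}) is the known equation of the FMS--Logunov cosmology \cite{GLMT}:
$$
3H^2=\kappa\rho-\frac{m^2}{2}\Big(1-\frac{3}{2a^2}+\frac{C_0^2}{2a^6}\Big).
$$
The right hand side is negative for small and for large $a$. So the scale factor stays between two positive bounds, whatever the amount of matter. Together with Theorem 1 this proves the following.

\begin{theorem}
Among the admissible mass terms with $\alpha^2>0$ that are strongly hyperbolic near flat space, the FMS term is the only one that stops the collapse of a spatially flat Friedmann universe at every density of matter.
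\end{theorem}

\section{Concluding remarks}

Strong hyperbolicity reduces an arbitrary function of four invariants to a mass and one number $b$. The situation resembles non-linear electrodynamics, where the absence of birefringence leads to the Born--Infeld Lagrangian \cite{Boillat}. Here the absence of birefringence is not assumed. It follows, in step 3 of section 4, from a uniform estimate and the non-compactness of the Lorentz group.

The linearized equations of every $\hat U_b$ are those of Babak and Grishchuk with $\alpha=\beta$. So their weak-field predictions for equal masses carry over unchanged. Their quadratic mass term has to be replaced, however, if one wants a hyperbolic theory. After this replacement the weak-field approximation in vacuum is justified for all time by Theorem 3. The absence of stationary horizons holds without spherical symmetry by Theorem 4. The bounce at every density survives for exactly one value of $b$.

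The results have the following limits. Theorem 1 concerns strong hyperbolicity of the second order system for the metric and the clock fields. Real characteristic speeds alone are a weaker requirement. For example, adding a function of $\det B$ to $u_0$ can make $\alpha\ne\beta$ while the speeds stay real near flat space. We have not decided whether such theories are well posed with a loss of derivatives. The Fierz--Pauli case, and with it the ghost-free theory \cite{dRGT}, has $\det P(0;q)\equiv0$ and is not covered. The spin-0 graviton remains a ghost, and Theorem 3 says nothing about large data or about quantum stability. Finally, Theorem 4 excludes stationary horizons only, and leaves the outcome of dynamical collapse open.

\end{document}
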